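\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\Om}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\sep}{\operatorname{Sep_2}}
\newcommand{\intr}{\operatorname{int}}

\begin{document}

\title[Classifying endperiodic loxodromics]{Classifying endperiodic loxodromics of infinite-type arc graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An endperiodic homeomorphism acts loxodromically on the relative arc graph, the omnipresent arc graph or the separating curve graph exactly when one of its horseshoes or pseudo-Anosov pieces fills a witness. Otherwise it is elliptic. We also show that a conjectured characterization by strong irreducibility fails in both directions, and we give a sharp form of the criterion of Patel and Taylor.
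\end{abstract}

\maketitle

\section{Introduction}

Fix a connected, orientable surface $S$ of infinite type whose set of ends is finite and contains no punctures. Its boundary components are circles, and there may be infinitely many of them.

By an \emph{arc graph} we mean a graph $\A(S)$ on a set of isotopy classes of essential simple closed curves and proper arcs, in which edges record disjointness. A homeomorphism is said to act on $\A(S)$ if it preserves this set. We do not require $\A(S)$ to be connected, so its metric $d$ may take the value $\infty$. A homeomorphism $f$ is \emph{loxodromic} if there is a $c>0$ with $d(\beta,f^k\beta)\ge ck$ for all vertices $\beta$ and all $k\ge0$. It is \emph{elliptic} if some positive power has a bounded orbit. For connected graphs these are the usual notions. A \emph{witness} is a subsurface that no vertex can avoid.

After passing to a power, an endperiodic map $f$ has a compact \emph{core} $K$, whose frontier $\partial_+K$ facing the attracting ends is pushed outward by $f$. A \emph{horseshoe} consists of an arc $a\subset K$ with endpoints on $\partial_+K$ and an iterate $f^n(a)$ that passes through $K$ parallel to $a$ at least twice. Its \emph{support} is the subsurface filled by $f^n(a)$ and a rectangle containing those passes. Precise definitions are in Section~\ref{sec:background}.

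Our main result is the following classification.

\begin{thm}\label{thm:main}
Let $f\colon S\to S$ be an endperiodic map acting on an arc graph $\A(S)$, and fix any core for a power of $f$. Consider the statements:
\begin{enumerate}
\item the support of some horseshoe is a witness, or some power of $f$ preserves a compact witness up to isotopy and is pseudo-Anosov on it;
\item $f$ is loxodromic;
\item $f$ is not elliptic.
\end{enumerate}
For every arc graph, $(1)\Rightarrow(2)\Rightarrow(3)$. The three statements are equivalent for the relative arc graph, for the separating curve graph, and for the omnipresent arc graph $\Om(S)$, where in the last case we assume $\partial S=\emptyset$ if $S$ has only two ends.
\end{thm}

In particular, no endperiodic map is parabolic on these graphs. The implication $(3)\Rightarrow(1)$ holds for every arc graph with the three properties listed in Section~\ref{sec:upper}. It is false for arbitrary arc graphs (Remark~\ref{rem:twist}).

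The closest earlier result is a sufficient condition of Patel and Taylor \cite{PT}. They take an endperiodic map $t$, a finite-type witness $Y$ suitably placed with respect to $t$, and $g\in\Mod(Y)$, and they prove that $tg$ is loxodromic when
\begin{equation}\label{eq:PT}
d_Y(t(\partial_-Y),t^{-1}(\partial_+Y))+61\le \ell_Y(g).
\end{equation}
Here $d_Y$ and $\ell_Y$ are distance and stable translation length in the arc and curve graph of $Y$. They also record a conjecture, suggested by Loving, that an endperiodic map is loxodromic on $\Om(S)$ if and only if it is strongly irreducible in the sense of \cite{FKLL}. We show that both implications fail, and that one of them holds for \emph{mixing} maps. These are the maps whose transition matrix (Section~\ref{sec:markov}) has a single nonzero irreducible block, which is primitive.

\begin{thm}\label{thm:conj}
Suppose that $S$ has no boundary and at least two ends.
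\begin{enumerate}[label=\textup{(\alph*)}]
\item Some strongly irreducible endperiodic map has an orbit of diameter at most $2$ in $\Om(S)$.
\item Some endperiodic map is loxodromic on $\Om(S)$ and fixes a curve.
\item Every strongly irreducible, mixing endperiodic map is loxodromic on $\Om(S)$.
\end{enumerate}
\end{thm}

Part (b) is easy, and the substance is in (a) and (c). Their proofs use the following sharp version of the Patel--Taylor criterion and Theorem~\ref{thm:main}, respectively.

\begin{thm}\label{thm:sharp}
Let $f$ be any homeomorphism acting on an arc graph $\A(S)$. Let $Y$ be a compact essential witness, other than an annulus or a pair of pants, that both $f(\partial Y)$ and $f^{-1}(\partial Y)$ meet essentially. If
\[
D:=d_Y(f^{-1}(\partial Y),f(\partial Y))\ge5,
\]
then $d(\beta,f^k\beta)\ge(D-4)k$ for all vertices $\beta$ and all $k\ge0$. The number $5$ is optimal: there are endperiodic maps with $D=4$ that fix a vertex of $\Om(S)$.
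\end{thm}

For $f=tg$, the triangle inequality gives $D\ge \ell_Y(g)-d_Y(t(\partial_-Y),t^{-1}(\partial_+Y))$. So $61$ can be replaced by $5$ in \eqref{eq:PT}. The hypotheses in \cite{PT} on how $t$ moves $\partial_\pm Y$ into the ends, and on the existence of a compact or non-separating vertex, can be dropped.

\smallskip
Identifying the loxodromics of these graphs is one approach to a Nielsen--Thurston theory for infinite-type surfaces. Families of examples appear in \cite{Bav,MV,AMP1,AMP2,AP,BV,PT}, and \cite{ABV} describes part of the boundary of the grand arc graph by laminations that fill witnesses. Theorem~\ref{thm:main} is modeled on the classification by Handel and Mosher of the loxodromics of the free splitting complex \cite{HM}, where bounded orbits without periodic vertices also occur. Compare \cite{Che} for finite-type surfaces and \cite{GM} for the fine curve graph.

Several of our tools adapt known ideas. The lower bound from a horseshoe is a nesting argument in the spirit of \cite{MM1} and of the ``starts like'' functions of \cite{Bav,AMP1}. Our Markov form is an elementary version of the Handel--Miller Markov partition \cite{CCF}, stratified as in \cite{BH}. The upper bound on distance moves one stratum at a time, through graphs that resemble the multicurves of \cite{Vok}.

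\section{Background and setup}\label{sec:background}

Homeomorphisms preserve orientation. A homeomorphism $f$ is \emph{endperiodic} if for each end there are a neighborhood $U$ and an integer $p\neq0$ such that the sets $f^{kp}(U)$, $k\ge0$, form a nested neighborhood basis of that end. The end is \emph{attracting} if $p>0$ and \emph{repelling} if $p<0$.

The function $k\mapsto d(\beta,f^k\beta)$ is subadditive. Hence a bound $d(\beta,f^{pk}\beta)\ge ck-C$ for all $k$ implies $d(\beta,f^k\beta)\ge ck/p$. In particular, we may pass to powers of $f$ freely.

A \emph{subsurface} $Z$ is a closed subset, connected unless stated otherwise, whose frontier $\partial Z$ is a compact $1$-manifold in the interior of $S$. A \emph{collar} is an annular neighborhood of a component of $\partial S$. We call $Z$ a \emph{witness} if it lies in no disk or collar and no vertex of $\A(S)$ has a representative disjoint from $Z$. This is broader than the definition in \cite{PT}. A subsurface of a non-witness is a non-witness.

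For a compact essential subsurface $Y$, other than an annulus or a pair of pants, let $\A(Y)$ be its arc and curve graph and $\pi_Y$ the subsurface projection \cite{MM2}. As in \cite{PT}, $d_Y(\alpha,\beta)$ is the diameter of $\pi_Y(\alpha)\cup\pi_Y(\beta)$. Disjoint curves and arcs that meet $Y$ essentially have $d_Y\le1$. Pseudo-Anosov maps of $Y$ have positive translation length on $\A(Y)$ \cite{MM1}.

Give the interior of $S$ a complete hyperbolic metric whose limit set is the whole circle $S^1=\partial\mathbb H^2$ and in which the components of $\partial S$ are cusps. Essential curves and arcs have properly embedded geodesic representatives, and lifts of homeomorphisms extend to $S^1$. A \emph{lift} of a curve or arc always means a component of the preimage of its geodesic.

\subsection*{Cores and horseshoes}
Let $K$ be a compact subsurface whose complementary components have closures $U_e$, one for each end $e$, each bounded by a single curve. Let $U_+$ and $U_-$ be the unions of the $U_e$ over the attracting and the repelling ends, and put $\partial_\pm K=\partial U_\pm$. We call $K$ a \emph{core} for $f$ if $f^{\pm1}(U_e)\subset\intr U_e$ for $U_e\subset U_\pm$ and the iterates of $U_e$ exit the end. Every sufficiently large $K$ as above is a core for a power of $f$. We replace $f$ by that power.

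A \emph{positive arc} is an essential arc of $K$ with both endpoints on $\partial_+K$. If $a$ is a positive arc and $n\ge1$, put $f^n(a)$ in minimal position with $\partial_+K$ by an isotopy supported outside $f^n(U_+)$. Then $f^n(a)\cap K$ is a union of positive arcs. We say that $f^n(a)$ \emph{contains} $b$ once for each of these arcs that is isotopic to $b$. We use the same term for a curve or arc $\beta$ in minimal position with $\partial K$.

The pair $(a,n)$ is a \emph{horseshoe} if $f^n(a)$ contains $a$ at least twice. These copies of $a$ lie in a rectangle $R\subset K$ bounded by the outermost two. The \emph{support} of the horseshoe is a regular neighborhood of $R\cup f^n(a)$.

\subsection*{Boxes}
A \emph{box} is a pair $\{I,J\}$ of disjoint closed intervals in $S^1$. A geodesic is \emph{horizontal} for the box if it joins $I$ to $J$, and \emph{vertical} if it separates $I$ from $J$. A box $\{I',J'\}$ \emph{runs through} $\{I,J\}$ if $I'\subset I$ and $J'\subset J$. Two facts are immediate.
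\begin{enumerate}[label=(B\arabic*)]
\item A horizontal and a vertical geodesic for the same box cross.
\item Suppose that one box runs through a second. Geodesics horizontal for the first are horizontal for the second, and geodesics vertical for the second are vertical for the first.
\end{enumerate}

Each copy of a positive arc $a$ in $\mathbb H^2$ joins two lifts of $\partial_+K$, and the half-planes behind these lifts define a \emph{box of $a$}. The \emph{boxes of $f^j(a)$}, for $j\in\Z$, are the images of the boxes of $a$ under lifts of $f^j$. Minimal position gives the following dictionary. The number of times $\beta$ contains $b$ is the number of lifts of $\beta$ that are horizontal for a given box of $b$. A copy of $f^n(a)$ in $\mathbb H^2$ passes parallel to a given copy of $b$ exactly when the box of the former runs through the box of the latter.

\section{Tools from Masur--Minsky, with sharp constants}\label{sec:MM}

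\subsection{The Behrstock inequality}
The next lemma is Leininger's proof of the Behrstock inequality \cite{Beh}, recorded in \cite[Lemma 2.13]{Man}, carried out in the arc and curve graph. Two subsurfaces \emph{overlap} if the frontier of each meets the other essentially.

\begin{lem}\label{lem:beh}
Let $X$ and $Z$ overlap, and put a curve or arc $\beta$ and the multicurves $\partial X,\partial Z$ in pairwise minimal position. Suppose that a component $b$ of $\beta\cap X$ has distance at least $3$ in $\A(X)$ from some $z\in\pi_X(\partial Z)$. Then:
\begin{enumerate}
\item $b$ crosses $\partial Z$, and does so at least three times if $b$ is an arc;
\item $\beta$ meets $Z$ essentially, and $d_Z(\beta',\partial X)\le2$ for every $\beta'$ that meets $Z$ essentially and is equal to or disjoint from $\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Certainly $b$ crosses $z$. Suppose that $b$ is an arc crossing $\partial Z$ at most twice. We find an essential arc of $X$ disjoint from $b$ and $z$, which is a contradiction.

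If $z$ is an arc, put $b$ and $z$ in minimal position in $X$. Follow $b$ to its first crossing with $z$, and then follow $z$ in a direction with no further crossing. The resulting arc is essential by minimality.

If $z$ is a curve crossed once, follow $b$ to $z$, go around $z$, and return. This arc is essential because $z$ is not peripheral in $X$.

If $z$ is a curve crossed twice, then $b$ has no other crossings with $\partial Z$, so its two end segments reach $z$ from the same side. Join them along either half of $z$. If both resulting arcs were inessential, that side of $z$ would be an annulus and $z$ would be peripheral. This proves (1).

The crossings of $b$ with $\partial Z$ alternately enter and leave $Z$. By (1), $b$ therefore contains an entire component of $\beta\cap Z$. This component misses $\partial X$, so it is within distance $1$ of all of $\pi_Z(\partial X)$ and all of $\pi_Z(\beta')$.
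\end{proof}

\subsection{A lower bound on distance in $\A(S)$}
Let $f$, $Y$ and $D\ge5$ be as in Theorem~\ref{thm:sharp}, but do not yet assume that $Y$ is a witness. Write $Y_n=f^n(Y)$. If $\beta$ meets $Y_n$ essentially, set
\[
x_n(\beta)=d_{Y_n}(\beta,\partial Y_{n-1}),\qquad y_n(\beta)=d_{Y_n}(\beta,\partial Y_{n+1}).
\]
Then $x_n(\beta)+y_n(\beta)\ge D$, so one of the two is at least $3$.

\begin{lem}\label{lem:growth}
If $x_n(\beta)\ge3$, then for all $j<n$ the curve or arc $\beta$ meets $Y_j$ essentially, $y_j(\beta)\le2$, and
\[
i(\beta,\partial Y_{j-1})\ge\max\{1,\tfrac32\,i(\beta,\partial Y_j)\}.
\]
The symmetric statement holds if $y_n(\beta)\ge3$. In particular, if $\beta$ meets $Y$ essentially, then the numbers $i(\beta,\partial Y_j)$, $j\in\Z$, are unbounded.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:beh}(2), $y_{n-1}(\beta)\le2$, and so $x_{n-1}(\beta)\ge D-2\ge3$. The first two assertions follow by induction. For $j<n$, choose $z\in\pi_{Y_j}(\partial Y_{j-1})$ and $z'\in\pi_{Y_j}(\partial Y_{j+1})$ at distance $D$. Every component of $\beta\cap Y_j$ is within $2$ of $z'$, hence at least $3$ from $z$. An arc component has at most two endpoints on $\partial Y_j$, so Lemma~\ref{lem:beh}(1) gives the inequality.
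\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:sharp}]
The argument refines the disjoint intervals of \cite{PT}. Let $\beta$ be a vertex. Since $i(\beta,\partial Y_0)$ is finite, Lemma~\ref{lem:growth} shows that $x_n(\beta)\le2$ for $n\gg0$. It also shows that $y_n(\beta)\le2$, and so $x_n(\beta)\ge D-2$, for $n\ll0$. Let $\tau_n(\beta)$ be the point of $[0,D-4]$ nearest to $x_n(\beta)-2$. Then
\[
H(\beta)=\sum_{n>0}\tau_n(\beta)-\sum_{n\le0}\bigl(D-4-\tau_n(\beta)\bigr)
\]
is a finite sum, and $H(f\beta)=H(\beta)+D-4$.

It remains to see that $H$ is $1$-Lipschitz. If $\beta$ and $\beta'$ are adjacent, then $|\tau_n(\beta)-\tau_n(\beta')|\le1$ for all $n$. Suppose that $\tau_n(\beta)>\tau_n(\beta')$. Then $x_n(\beta)\ge3$, so $x_{j+1}(\beta)\ge3$ for all $j<n$. Lemma~\ref{lem:beh}(2) gives $y_j(\beta),y_j(\beta')\le2$, and hence $\tau_j(\beta)=\tau_j(\beta')=D-4$. So the two sequences differ in at most one place.
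\end{proof}

The example with $D=4$ is given in Section~\ref{sec:irred}.

\section{Proof of Theorem~\ref{thm:main}}

Throughout this section, $K$ is a core for $f$.

\subsection{Horseshoes give loxodromics}

\begin{prop}\label{prop:horseshoe}
If the support $W$ of a horseshoe $(a,n)$ is a witness, then $d(\beta,f^k\beta)\ge k/n$ for all vertices $\beta$ and all $k\ge0$.
\end{prop}

\begin{proof}
Replace $f$ by $f^n$, so that $n=1$. For a vertex $\beta$, let $h_j(\beta)$ and $v_j(\beta)$ count the lifts of $\beta$ that are horizontal and vertical, respectively, for a fixed box of $f^j(a)$. These lifts all meet a fixed compact set and $\beta$ is proper, so both numbers are finite.

\begin{claim}\label{cl:double}
We have $h_j\ge2h_{j+1}$ and $v_{j+1}\ge2v_j$.
\end{claim}

\begin{proof}[Proof of claim]
The number $h_{j+1}(\beta)$ counts the components of $\beta\cap f^{j+1}(K)$ parallel to $f^{j+1}(a)$. Each of them contains at least two components of $\beta\cap f^j(K)$ parallel to $f^j(a)$. This gives the first inequality.

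A box of $f^{j+1}(a)$ runs through two boxes $\{I_1,J_1\}$ and $\{I_2,J_2\}$ of $f^j(a)$. The arc crosses them one after the other, so we may label them with $J_1\cup I_2=S^1$. A geodesic vertical for the first has both endpoints in $I_2$, and so is not vertical for the second. The second inequality now follows from (B2).
\end{proof}

\begin{claim}\label{cl:cover}
For every vertex $\beta$ and every $j$, either $h_j(\beta)>0$ or $v_{j+1}(\beta)>0$.
\end{claim}

\begin{proof}[Proof of claim]
We may take $j=0$. Suppose that both numbers vanish, and fix a lift $\tilde\beta$. Call an interval \emph{free} if it contains neither endpoint of $\tilde\beta$. A free interval lies on one side of $\tilde\beta$.

Every box of $a$ has a free interval, because $\tilde\beta$ is not horizontal for it. So every box of $f(a)$ has one too. If both intervals of a box of $f(a)$ are free, they lie on the same side, because $\tilde\beta$ is not vertical for it. Thus each box of $f(a)$ determines a side. If it runs through a box of $a$, then every free interval of the latter lies on that side.

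A component of the preimage of $R\cup f(a)$ is a union of copies of $R$ and of $f(a)$, and two such copies meet exactly when the box of one runs through the box of the other. So all the boxes of this component have their free intervals on one side of $\tilde\beta$. Let $\gamma$ be a hyperbolic element of the stabilizer of the component, and apply its powers to one box. Each image has an interval on the chosen side, so the attracting point of $\gamma$ lies in the closure of that side. Hence $\tilde\beta$ does not separate the limit set of the stabilizer. This holds for all lifts and all components. Since $W$ lies in no disk or collar, $\beta$ can be isotoped off $W$, a contradiction.
\end{proof}

By Claim~\ref{cl:double}, $h_j(\beta)=0$ for $j\gg0$ and $v_j(\beta)=0$ for $j\ll0$. By Claim~\ref{cl:cover}, $H(\beta)=\max\{j:h_j(\beta)>0\}$ is therefore a well-defined integer, and $H(f\beta)=H(\beta)+1$. If $\beta'$ is adjacent to $\beta$ and $H(\beta)=j$, then $v_j(\beta')=0$ by (B1), and so $h_{j-1}(\beta')>0$. Thus $H$ is $1$-Lipschitz.
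\end{proof}

\subsection{Markov form}\label{sec:markov}
The multicurves $f^m(\partial_-K)$, $m\ge1$, are pairwise disjoint and miss $U_-$. In minimal position they therefore meet $K$ in finitely many isotopy classes of disjoint curves and positive arcs. Let $\T$ be the set of arcs that occur. If $a\in\T$ and $f^n(a)$ contains $b$, then $b\in\T$, by (B2). No component of $\partial_-K$ is periodic, so for large $m$ no component of $f^m(\partial_-K)$ is isotopic into $K$. Passing to a power, we assume this for $m=1$.

Thicken the arcs $a\in\T$ to disjoint \emph{bands} $R_a\cong[0,1]^2$ in $K$, whose vertical sides lie on $\partial_+K$. Put $P=U_+\cup\bigcup_aR_a$.

\begin{lem}\label{lem:markov}
After an isotopy and passage to a power, $f$ has the following properties, and so do its positive powers.
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item $f(P)$ and $f(\partial_-K)$ lie in $\intr P$.
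\item Each component of $f(R_a)\cap K$ is a horizontal strip crossing a band, and is the image of a vertical strip of $R_a$ under a product map.
\item The image of each horizontal arc of a band is in minimal position with $\partial_+K$.
\item There is a partition $\T=C_1\sqcup\dots\sqcup C_q$ such that, for $a\in C_i$, the image $f(R_a)$ crosses only bands of $C_1\cup\dots\cup C_i$. Either $C_i=\{a\}$ and $f(R_a)$ crosses $R_a$ at most once, or $f(R_a)$ crosses $R_b$ at least three times for all $a,b\in C_i$.
\end{enumerate}
\end{lem}

\begin{proof}
By an isotopy supported outside $U_-\cup f(U_+)$, put the disjoint arcs and curves $f(\T)\cup f(\partial_-K)$ in minimal position with $\partial_+K$. Their pieces in $K$ belong to $\T$, so we can make them horizontal in the bands. Shrinking each $f(R_a)$ towards $f(a)$ gives (M1)--(M3).

Properties (M1) and (M2) pass to powers. For (M3), induction shows that $\bigcup_{0\le j\le n}f^j(\partial_+K)$ cuts the image under $f^n$ of a horizontal arc into horizontal arcs of bands and images of essential arcs of $U_+\setminus\intr f(U_+)$. So there are no bigons.

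The \emph{transition matrix} counts the crossings of $R_b$ by $f(R_a)$, and the matrix of $f^n$ is its $n$th power. Some power is block triangular, with each diagonal block equal to $(0)$ or primitive. A primitive nonnegative integer matrix other than $(1)$ has a power with all entries at least $3$. This gives (M4).
\end{proof}

We call the $C_i$ \emph{strata}. A stratum is \emph{transient} if its block is $(0)$, and \emph{recurrent} otherwise. An endperiodic map is \emph{mixing} if, for some core, it has a power as in Lemma~\ref{lem:markov} with exactly one recurrent stratum. Set
\[
R_i=\bigcup_{a\in C_i}R_a,\qquad P_i=U_+\cup R_1\cup\dots\cup R_i,\qquad Z_i^n=R_i\cup f^n(R_i).
\]
Then $P_0=U_+$, $P_q=P$ and $f(P_i)\subset\intr P_i$.

\begin{lem}\label{lem:avoid}
If no horseshoe has a witness as its support, then for all $i,n\ge1$ some vertex is disjoint from $Z_i^n$.
\end{lem}

\begin{proof}
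In the first case of (M4), $Z_i^n$ consists of one or two disks. In the second case, fix $a\in C_i$. For each $b\in C_i$ choose a horizontal arc $b'\subset R_b\cap f(R_a)$ and a vertical arc $b''\subset R_b\cap f^{-1}(R_a)$, each crossing $R_b$. Then $Z_i^n$ is a thickening of the graph $\bigcup_b\bigl(b''\cup f^n(b')\bigr)$, and this graph lies in $f^{-1}\bigl(R_a\cup f^{n+2}(R_a)\bigr)$.

By (M3), $R_a\cup f^{n+2}(R_a)$ is isotopic to the support of the horseshoe $(a,n+2)$. At least two of its strips cross $R_a$ in the same direction, so it contains a loop that crosses $\partial_+K$ essentially. It therefore lies in no disk or collar. As it is not a witness, some vertex avoids it.
\end{proof}

Let $O$ be the closure of $S\setminus P$. It has finitely many components, and $f^{-1}(O)\subset\intr O$. So for each component $V$, either $f^{-1}(V)\subset V$ or $f^{-1}(V)\cap V=\emptyset$.

\begin{lem}\label{lem:outside}
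Let $V$ be a component of $O$. If $V$ is noncompact, then $U_e\subset V\subset f(U_e)$ for a repelling end $e$. If $V$ is compact and $f^{-1}(V)\subset V$, then $V$ is a disk, or $V$ is $\pi_1$-injective and isotopic to $f^{-1}(V)$.
\end{lem}

\begin{proof}
A noncompact $V$ contains some $U_e\subset U_-$ and misses $f(\partial_-K)$, which gives the first statement. Every component of $S\setminus V$ contains an end, because every component of $P$ does. So a compact $V$ is a disk or is $\pi_1$-injective. In the second case, $V\setminus\intr f^{-1}(V)$ has Euler characteristic zero and no disk components, so it consists of annuli. Since $f^{-1}(V)$ has no compact complementary component, each annulus joins $\partial V$ to $\partial f^{-1}(V)$.
\end{proof}

\subsection{An upper bound on distance in $\A(S)$}\label{sec:upper}
A \emph{graph} in $S$ is a properly embedded $1$-complex with finitely many edges. An edge may be a closed curve, end on $\partial S$, or exit an end. Consider the following properties of an arc graph, where $\Phi$ is some fixed function.
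\begin{enumerate}[label=(A\arabic*)]
\item Two vertices that cross at most $M$ times have distance at most $\Phi(M)$.
\item Let $Z$ be a subsurface, possibly empty or disconnected, that is disjoint from some vertex. If a graph $\Gamma$ has at most $M$ edges outside $Z$, then some vertex disjoint from $Z$ crosses $\Gamma$ at most $\Phi(M)$ times.
\item There is a compact witness, and no two witnesses are disjoint.
\end{enumerate}

The \emph{regions} of a compact graph $\Gamma\subset\intr S$ are the components of the complement of an open regular neighborhood of $\Gamma$. We call $\Gamma$ a \emph{net} if none of its regions is a witness.

\begin{lem}\label{lem:net}
Assume \textup{(A1)} and \textup{(A2)}. If a net $\Gamma$ has at most $M$ edges, and vertices $\alpha$ and $\beta$ each cross it at most $M$ times, then $d(\alpha,\beta)$ is bounded in terms of $M$.
\end{lem}

\begin{proof}
All bounds below depend only on $M$ and $\Phi$. If a component of $\Gamma$ lies in a disk or collar, choose that disk or collar with its frontier in a region, and erase the part of $\Gamma$ inside it. The result is still a net, because a vertex that avoids this frontier avoids the disk or collar. So we may assume that each region is a collar or is disjoint from some vertex. Let $X_1,\dots,X_r$ be the regions that are not collars. Their number is bounded.

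We can arrange that $\alpha$ and $\beta$ cross the neighborhood of $\Gamma$ in disjoint short arcs. Endpoints may slide along $\partial S$, so we can also arrange that $\alpha$ and $\beta$ cross each other boundedly often in the collar regions. Let $\Gamma_j$ be the union of the frontiers of all regions, the parts of $\alpha$ and $\beta$ outside $X_1\cup\dots\cup X_r$, the arcs $\beta\cap X_i$ for $i\le j$, and the arcs $\alpha\cap X_i$ for $i>j$. These graphs have boundedly many edges, $\alpha\subset\Gamma_0$, $\beta\subset\Gamma_r$, and $\Gamma_{j-1}$ agrees with $\Gamma_j$ outside $X_j$.

Put $\gamma_0=\alpha$, and suppose that $\gamma_{j-1}\cup\Gamma_{j-1}$ has boundedly many edges. By (A2), some vertex $\gamma_j$ disjoint from $X_j$ crosses this graph boundedly often. Then $\gamma_j\cup\Gamma_j$ has boundedly many edges, and $d(\gamma_{j-1},\gamma_j)$ is bounded by (A1). Finally, $\gamma_r$ crosses $\beta$ boundedly often.
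\end{proof}

\begin{prop}\label{prop:elliptic}
If $\A(S)$ satisfies \textup{(A1)--(A3)} and statement $(1)$ of Theorem~\ref{thm:main} fails, then $f$ is elliptic.
\end{prop}

\begin{proof}
Take $f$ as in Lemma~\ref{lem:markov}. By (A3), a subsurface that is disjoint from its image under a power of $f$, or from an isotopic copy of itself, is not a witness. In particular, annuli are not witnesses. No $U_e$ is a witness either, since it has an iterate disjoint from a compact witness.

We first find an $f$-invariant compact graph $\Theta\subset\intr O$ that cuts $O$ into non-witnesses. By Lemma~\ref{lem:outside}, a component $V$ of $O$ can be a witness only if it is compact, essential and preserved by $f$ up to isotopy. Apply the Nielsen--Thurston classification to each such $V$. After passing to a power and changing $f$ by an isotopy supported in $f^{-1}(V)$, which misses $P$, the map $f$ preserves a smaller copy of $V$. That copy is cut by annuli into invariant pieces, on each of which $f$ is the identity or is in a pseudo-Anosov class. Let $\Theta$ consist of a spine of each identity piece and the frontier of each pseudo-Anosov piece. It cuts $V$ into annuli and pseudo-Anosov pieces, and the latter are not witnesses by hypothesis.

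Identify each $a\in\T$ with a horizontal arc of $R_a$, and let $a^*$ be a vertical arc in the middle of $R_a$. The graph
\[
\Gamma=\Theta\cup\partial_+K\cup\bigcup_{a\in\T}a
\]
is a net, because its regions are isotopic to the attracting $U_e$ and to the pieces of $O\setminus\Theta$. For $n\ge1$ and $0\le i\le q$, define
\[
\Gamma_i^n=\Theta\cup\partial P\cup f^n(\partial_+K)\cup\bigcup_{a\in C_j,\ j\le i}f^n(a)\ \cup\bigcup_{a\in C_j,\ j>i}a^*.
\]
Since $f^n(P_i)\subset\intr P_i$, the arcs in the last two unions are disjoint. So the number of edges of $\Gamma_i^n$ does not depend on $n$. Up to isotopy, its regions are the pieces of $O\setminus\Theta$, the sets $f^n(U_e)$ for attracting $e$, and the components of $P_i\setminus f^n(P_i)$. Each of the last is disjoint from its image under $f^n$. Hence $\Gamma_i^n$ is a net.

From now on, ``bounded'' means independently of $n$. For $i\ge1$, the union $\Gamma_{i-1}^n\cup\Gamma_i^n$ has boundedly many edges outside $Z_i^n$, because all crossings between the arcs $f^n(a)$ and $b^*$ with $a,b\in C_i$ lie in $Z_i^n$. By Lemma~\ref{lem:avoid} and (A2), some vertex $\beta_i^n$ crosses both nets boundedly often. The union $\Gamma\cup\Gamma_0^n$ has boundedly many edges, so some vertex $\beta_0^n$ crosses both $\Gamma$ and $\Gamma_0^n$ boundedly often.

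Fix a vertex $\alpha$, and consider the sequence
\[
\alpha,\ \beta_0^n,\ \beta_1^n,\ \dots,\ \beta_q^n,\ f^n(\alpha).
\]
Consecutive terms cross a common net boundedly often. These nets are, in order, $\Gamma,\Gamma_0^n,\dots,\Gamma_{q-1}^n$ and $f^n(\Gamma)\subset\Gamma_q^n$. By Lemma~\ref{lem:net}, $d(\alpha,f^n\alpha)$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1). In the horseshoe case, $f$ is loxodromic by Proposition~\ref{prop:horseshoe}. In the pseudo-Anosov case, projection to the witness is $1$-Lipschitz and equivariant under a power of $f$, and this power has positive translation length there. So (1) implies (2), and clearly (2) implies (3).

For the converse, Sections~\ref{sec:rel} and \ref{sec:omni} verify (A1)--(A3) for the relative arc graph, and for $\Om(S)$ when $S$ has at least three ends. Proposition~\ref{prop:elliptic} then applies. The case of two ends is Proposition~\ref{prop:ladder}, and Section~\ref{sec:sep} reduces the separating curve graph to $\Om(S)$.
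\end{proof}

\section{Examples}

\subsection{The relative arc graph}\label{sec:rel}
Let $B$ be a finite nonempty set of boundary components, which play the role of punctures. The vertices of the relative arc graph $\A(S,B)$ are the essential arcs with both endpoints on $B$ \cite{AFP}.

For (A1), let $\alpha$ and $\beta$ be in minimal position with $M\ge1$ crossings. Follow $\alpha$ from an endpoint to its first crossing, and then follow $\beta$ to an endpoint. This gives a vertex that is disjoint from $\beta$ and crosses $\alpha$ fewer than $M$ times. By induction, $d(\alpha,\beta)\le M+1$.

For (A2), let $S'$ be a component of $S\setminus Z$ containing a vertex. The graph $\Gamma$ cuts $S'$ into at most $M+1$ pieces, so any two points of $S'\setminus\Gamma$ are joined by a path in $S'$ with at most $M$ crossings. This suffices if the vertex joins distinct components of $B$. If it is a loop at $p\in B$, note that $\pi_1(S')$, based on $p$, is generated by simple loops with at most $2M+1$ crossings. One of these is not homotopic in $S$ to a power of $p$, and so it is a vertex.

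For (A3), every large compact subsurface is a witness. Given a witness $Z$, add its complementary disks and collars. The result contains each $p\in B$, since otherwise its complement would contain an essential loop at $p$. Disjoint witnesses would remain disjoint after this filling, so there are none.

\begin{rem}\label{rem:twist}
Property (A3) cannot simply be dropped. Let $\partial S=b_1\cup b_2$, and let $\A(S)$ be the graph of arcs from $b_1$ to $b_2$. The arguments above give (A1) and (A2). Take an endperiodic $t$ that is the identity on a subsurface $\Pi\subset K$ containing $b_1$, $b_2$ and a non-peripheral curve $c$ that separates them. Let $f=tT_c$, where $T_c$ is the Dehn twist. Every vertex crosses $c$, so the annular projection \cite{MM2} shows that $f$ is loxodromic. Now let $\alpha\subset\Pi$ be a vertex. No iterate of $\alpha$ contains a positive arc, so by the proof of Proposition~\ref{prop:horseshoe} no horseshoe has a witness as its support. Also $i(\alpha,f^n\alpha)$ grows only linearly, which rules out a pseudo-Anosov witness.
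\end{rem}

\subsection{The omnipresent arc graph}\label{sec:omni}
In our setting, the vertices of $\Om(S)$ are the proper \emph{lines} that join distinct ends \cite{FGM}. This is also the grand arc graph of \cite{BV}.

Property (A1) follows from the same surgery as before: start at an end of $\alpha$, and follow $\beta$ towards a different end. For (A2), the component $S'$ contains neighborhoods of two ends. Choose rays to these ends that miss $\Gamma$, running alongside a ray of $\Gamma$ if there is one, and join them by a path in $S'$ with at most $M$ crossings. Erasing loops gives a line.

A subsurface is a witness exactly when each complementary component contains at most one end. Suppose that $S$ has at least three ends, and let $Z'$ be disjoint from a witness $Z$. Then $Z'$ lies in a component $V$ of $S\setminus Z$, and the connected set $S\setminus V$ contains two ends. So $Z'$ is not a witness, and (A3) holds.

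With two ends there are disjoint witnesses, and a further argument is needed.

\begin{prop}\label{prop:ladder}
Suppose that $S$ has two ends and no boundary. If statement $(1)$ of Theorem~\ref{thm:main} fails for $\Om(S)$, then $f$ is elliptic.
\end{prop}

\begin{proof}
Take $f$ as in Lemma~\ref{lem:markov}, and take all maps and paths to be piecewise linear. Fix a line $\lambda$ that meets $U_\pm$ in rays $r_\pm$ with $f^{\pm1}(r_\pm)\subset r_\pm$.

Let $O_i$ be the closure of the component of $S\setminus P_i$ that contains $U_-$. Both $O_i$ and its complement are connected, and $O_i\subset\intr f(O_i)$. Put $Q_i=f(O_i)\setminus\intr O_i$ and $X_i=\bigcup_{j\in\Z}f^j(Q_i)$. The group $\langle f\rangle$ acts on the open set $X_i$ as a covering group, and the quotient is a closed surface. A \emph{strand} of $X_i$ is an embedded line in $X_i$ that is invariant under a positive power of $f$.

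Given a strand $s$, choose a point $x\in s$. Choose a ray $\rho$ from the repelling end to $x$ that lies in some $f^c(O_i)$, and a ray $\rho'$ from $x$ to the attracting end that misses some $f^{-c}(O_i)$. We require both rays to agree with $\lambda$ near the ends. For $n$ a multiple of the period of $s$, let $s_n\subset s$ be the segment from $x$ to $f^n(x)$, and let $\lambda^n(s)$ be a line joining the two ends inside
\[
\rho\cup s_n\cup f^n(\rho').
\]
Call two strands \emph{equivalent} if their lines $\lambda^n$ are a bounded distance apart for all large multiples $n$ of some integer. By (A1) and (A2), this holds whenever the union of the two displayed graphs has boundedly many edges outside a subsurface that is disjoint from a vertex. Taking that subsurface to be empty, we see that the choices made do not matter, and that disjoint strands of $X_i$ are equivalent.

\begin{claim}\label{cl:strands}
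Any two strands of $X_i$ are equivalent.
\end{claim}

\begin{proof}[Proof of claim]
We may assume that they lie in one component $X$ of $X_i$ and that both are invariant under $f^p$. They project to simple closed curves $\gamma,\gamma'$ in the closed surface $\Sigma=X/\langle f^p\rangle$. Let $\phi\colon H_1(\Sigma)\to\Z$ define this cover, and call a simple closed curve \emph{good} if $\phi$ is nonzero on it. The curves $\gamma$ and $\gamma'$ are good, and disjoint good curves lift to disjoint strands.

Suppose that $\Sigma$ is a torus, so that $X$ is an annulus with a periodic core curve. That curve cannot separate the ends. Indeed, for large $m$ it would cobound homeomorphic surfaces with $f^m(\partial_+K)$ and with $f^{m+p}(\partial_+K)$, and these have different genus. So every compact subset of $X$ is disjoint from a vertex. For a large fixed $c$, the two graphs have boundedly many edges outside the part of $X$ between $f^c(\partial O_i)$ and $f^{n-c}(\partial O_i)$. Hence the strands are equivalent.

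Now suppose that $\Sigma$ has genus at least two. We join $\gamma$ to $\gamma'$ by a chain of good curves, each disjoint from the next. We may assume that they are transverse. If they cross at least twice, surger $\gamma$ along an arc of $\gamma'$ between consecutive crossings. The two resulting curves have classes summing to $[\gamma]$, so one is good. It crosses $\gamma$ at most once, and it crosses $\gamma'$ fewer times than $\gamma$ does. By induction, we may therefore assume that $\gamma$ and $\gamma'$ cross once and fill a one-holed torus $T$.

If $\phi$ is nonzero on $H_1(\Sigma\setminus T)$, then a good curve misses both. Otherwise, take curves $\delta,\epsilon$ outside $T$ that cross once. Let $\gamma_1$ be a band sum of $\gamma$ and $\delta$ that is disjoint from $\gamma$ and crosses $\gamma'$ once. It is good. One of the classes $[\epsilon]\pm[\gamma']$ has zero intersection with both $\gamma_1$ and $\gamma'$, and $\phi$ is nonzero on it. So the previous case applies to $\gamma_1$ and $\gamma'$.
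\end{proof}

\begin{claim}\label{cl:step}
For $i\ge1$, some strand of $X_{i-1}$ is equivalent to some strand of $X_i$.
\end{claim}

\begin{proof}[Proof of claim]
If $C_i$ is transient, or if no band of $C_i$ lies in $O_{i-1}$, then $O_i\subset O_{i-1}\subset f(O_i)$. In that case $X_i=X_{i-1}$ and there is nothing to prove. So assume that $C_i$ is recurrent and that some band $R_a$ of $C_i$ lies in $O_{i-1}$. Then $f^{-1}(R_a)\subset O_{i-1}$ crosses every band of $C_i$, and hence $R_i\subset O_{i-1}$.

For a point $x$ on a vertical side of $R_i$, follow the image of the horizontal arc through $x$, starting at $f(x)$, until it first enters $R_i$. The entry point defines a continuous map of the union of the vertical sides to itself. After passing to a power of $f$, this map has a fixed point $x$. The resulting path from $x$ to $f(x)$ lies in $Q_{i-1}$, and its translates form a strand $s$ of $X_{i-1}$. The image of the horizontal arc through $x$ contains both this path and the horizontal arc itself. Therefore $s_n\subset f^n(R_i)$.

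Some horizontal sides of $R_i$ lie on $\partial O_i$. From a point $y$ on such a side, move vertically into the band until first reaching $f(R_i)$, at a point $f(y')$. This segment lies in $f(O_i)$, so $y'$ is again on a horizontal side in $\partial O_i$. After passing to a power, the map $y\mapsto y'$ has a fixed point $y$. The translates of the segment from $y$ to $f(y)$ form a strand $s'$ of $X_i$. The vertical arc through $y$ is mapped into itself, so $s'_n\subset R_i$.

For both strands, choose the incoming ray in $O_{i-1}$ and the outgoing ray in $P_i$. We have
\[
O_{i-1}\cap f^n(P_i)\subset R_i\cap f^n(R_i)\qquad\text{and}\qquad s_n\cup s_n'\subset Z_i^n.
\]
So outside $Z_i^n$, the union of the two graphs consists of the incoming rays minus $R_i$, together with the image under $f^n$ of the outgoing rays minus $R_i$. This has boundedly many edges, and Lemma~\ref{lem:avoid} finishes the proof.
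\end{proof}

The strand of $X_0$ that contains $r_+$ gives the constant sequence $\lambda$. By Lemma~\ref{lem:outside}, $U_-\subset O_q\subset f(U_-)$. So $X_q$ has a strand containing $r_-$, and this strand gives the sequence $f^n(\lambda)$. By the two claims, $d(\lambda,f^n\lambda)$ is bounded along the large multiples of some integer.
\end{proof}

\subsection{Separating curve graphs}\label{sec:sep}
Let $S$ have at least four ends. The vertices of $\sep(S)$ are the separating curves with at least two ends on each side \cite{DFV}. Edges record disjointness, except that with four ends they join curves that cross at most twice. We check that the relation of disjointness between curves and lines is a quasi-isometry between $\sep(S)$ and $\Om(S)$. It is clearly equivariant.

For a line $\lambda$, choose small neighborhoods of its two ends whose frontiers it crosses once each. Let $c(\lambda)$ be the frontier of a regular neighborhood of their union with $\lambda$. This is a vertex of $\sep(S)$, and it can be chosen to miss any compact set that $\lambda$ misses. So two curves disjoint from the same line are within distance $2$. Two lines disjoint from the same curve are also within distance $2$, because each side of the curve contains a line.

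Two disjoint curves miss a common line. If two curves cross twice, then (A2) and (A1) give lines, one disjoint from each curve, at bounded distance.

Conversely, let $\lambda$ and $\lambda'$ be disjoint lines. If they share no end, then $c(\lambda)$ misses both. If they share an end and $S$ has at least five ends, then two of the ends they do not visit lie in one component of $S\setminus(\lambda\cup\lambda')$, and a curve around these two ends misses both lines. Suppose finally that $S$ has four ends. If the lines share exactly one end, then $c(\lambda)$ and $c(\lambda')$ can be chosen to cross twice. If they share both ends, insert a third line that is disjoint from both and shares one end with each.

The two graphs also have the same compact witnesses. A compact subsurface that misses $\lambda$ misses some $c(\lambda)$, and one that misses a curve misses the lines on the other side of that curve. So Theorem~\ref{thm:main} for $\sep(S)$ follows from the case of $\Om(S)$.

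\subsection{Strong irreducibility}\label{sec:irred}
Let $S$ have no boundary and $m\ge2$ ends. A curve is \emph{reducing} if its forward iterates exit an attracting end and its backward iterates exit a repelling end. An endperiodic map is \emph{strongly irreducible} if it has no periodic curve, no reducing curve, and no periodic essential line, where the line may have both of its ends in the same end of $S$ \cite{FKLL}.

Build $S$ from a compact surface $K_0$, of positive genus and with $m$ boundary circles, by attaching to each circle an infinite chain of two-holed blocks. The blocks have genus $m-1$ at one end $e_-$, and genus one at the other ends. Let $t$ shift the chain at $e_-$ inward by one block and shift the other chains outward. Choose a line $\lambda$ from $e_-$ to another end $e_+$ that is shift-invariant in the two chains and crosses each of their blocks once. By the classification of surfaces, $t$ extends to an endperiodic map of $S$ that preserves $\lambda$ and an open strip $N$ around it.

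Let $K$ be the union of $K_0$ and the first two blocks of every chain, and let $Q$ be the third block at $e_+$. Choose a ray $r\subset U_{e_+}$ that starts on $\partial U_{e_+}$, misses $\overline N$, crosses each block once, satisfies $t(r)\subset r$, and has $Q\setminus(\lambda\cup r)$ connected. Define
\[
W_0=K\setminus N,\qquad W_1=(Q\cup t(Q))\setminus(\text{a thin neighborhood of }r).
\]
Each $W_j$ has a handle inside $t(W_j)$ and a handle disjoint from $t(W_j)$, and likewise for $t^{-1}$. Hence $t^{\pm1}(\partial W_j)$ meets $W_j$ essentially. Let $g_j$ be supported in $W_j$ and pseudo-Anosov there, with large translation length on $\A(W_j)$.

\begin{proof}[Proof of Theorem~\ref{thm:conj}\textup{(a)}]
Put $f_0=tg_0$ and $f=f_0g_1$. The map $f_0$ preserves $\lambda$ and agrees with $t$ on $U_{e_+}$. So for $n\ge0$,
\[
f^n=u_nf_0^n,\qquad\text{where } u_n=(tg_1t^{-1})(t^2g_1t^{-2})\cdots(t^ng_1t^{-n}).
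\]
The map $u_n$ is supported in $U_{e_+}\setminus r$. Choose a vertex $\lambda'$ that is disjoint from $\lambda$ and meets $U_{e_+}$ in $r$. Then $f^n(\lambda)=u_n(\lambda)$ is disjoint from $u_n(\lambda')=\lambda'$. So the orbit of $\lambda$ has diameter at most $2$.

Now suppose that $\beta$ is a periodic curve, a periodic line or a reducing curve for $f$. The interiors of $W_0$ and $W_1$ are disjoint, so
\[
d_{W_j}(f^{-1}(\partial W_j),f(\partial W_j))=d_{W_j}(g_j^{-1}t^{-1}(\partial W_j),t(\partial W_j))\ge5.
\]
The numbers $i(f^n\beta,\partial W_j)$, $n\in\Z$, are bounded. By Lemma~\ref{lem:growth}, every iterate of $\beta$ therefore misses $W_0$ and $W_1$, and so is fixed by $g_0$ and $g_1$. Thus $f^n\beta=t^n\beta$ for all $n$, and $\beta$ misses $W_1$ and every $t^n(W_0)$.

Consider the tree dual to the lifts of $\beta$. Its edge stabilizers are cyclic or trivial. So if $\beta$ misses a subsurface with nonabelian fundamental group, then that group fixes a unique vertex of the tree. The subsurfaces $t^n(W_0)$ cover $S\setminus N$. When we add them one at a time, each meets the union of the previous ones in a translate of $(K\cap t(K))\setminus N$, which is connected and has nonabelian fundamental group. By van Kampen's theorem, $\pi_1(S\setminus N)$ fixes a vertex. The surface $W_1\setminus N$ is also connected with nonabelian fundamental group, and $\pi_1(S\setminus N)$ and $\pi_1(W_1)$ generate $\pi_1(S)$. So $\pi_1(S)$ fixes a vertex. This is impossible because $\beta$ is essential. Hence $f$ is strongly irreducible.
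\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}\textup{(b)}]
Extend the shift $t$ so that it fixes a non-separating curve $\gamma\subset K_0$, without regard to $\lambda$. The complement $Y$ in $K$ of an annulus around $\gamma$ is a witness for $\Om(S)$, and $t^{\pm1}(\partial Y)$ meets it essentially. If $g$ is a high power of a pseudo-Anosov map of $Y$, then $tg$ fixes $\gamma$ and is loxodromic by Theorem~\ref{thm:sharp}.
\end{proof}

\begin{proof}[Proof of optimality in Theorem~\ref{thm:sharp}]
Take $Y=K$ and the map $f_0=tg_0$ from part (a), which fixes $\lambda$. The curves
\[
c=t(\partial U_{e_-})\subset f_0(\partial K)\qquad\text{and}\qquad c'=g_0^{-1}t^{-1}(\partial U_{e_+})\subset f_0^{-1}(\partial K)
\]
are non-peripheral in $K$, and each separates $\partial U_{e_-}$ from $\partial U_{e_+}$.

A vertex of $\A(K)$ that misses $W_0$ lies in the pair of pants filled by $\lambda\cap K$ and these two boundary circles. Any curve of $\A(K)$ disjoint from such a vertex is isotopic into $W_0$, and so does not separate the two circles. Hence every vertex of $\A(K)$ within distance $1$ of $c$ or $c'$ meets $W_0$ essentially. So $d_K(c,c')\le3$ would give $d_{W_0}(c,c')\le3$, which is false when $g_0$ has large translation length. Thus $D\ge4$. Since $f_0$ is not loxodromic, $D=4$.
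\end{proof}

For part (c) we use the following result \cite[Proposition 3.1]{FKLL}. The \emph{escaping sets} of $f$ are $\mathcal U_\pm=\bigcup_{j\in\Z}f^j(U_\pm)$. If $f$ is strongly irreducible, then adding $(\mathcal U_+\sqcup\mathcal U_-)/\langle f\rangle$ to its mapping torus gives a compact manifold, which has a hyperbolic metric with totally geodesic boundary.

The fundamental group $G$ of this manifold is the group of all lifts to $\mathbb H^2$ of powers of $f$. The boundary planes of its universal cover correspond to the components of the preimages of $\mathcal U_+$ and $\mathcal U_-$. Two distinct boundary planes have a unique common perpendicular, so
\begin{equation}\label{eq:acyl}
\text{no nontrivial element of $G$ preserves two distinct such components.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:conj}\textup{(c)}]
Take $f$ as in Lemma~\ref{lem:markov}, with a single recurrent stratum $C_i$. Let $O'$ be the closure of $S\setminus P_i$, and put $\mathcal V=\bigcup_{j\in\Z}f^j(O)$. All other strata are transient, so $P_{i-1}\subset\mathcal U_+$ and $O'\subset\mathcal V$. Each component of the open set $\mathcal V$ is an increasing union of iterates of a component of $O$. There are no periodic curves, so by Lemma~\ref{lem:outside} it is a component of $\mathcal U_-$ or is simply connected.

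Consider the $\pi_1(S)$-orbits of pairs $(u,v)$, where $u$ and $v$ are components of the preimages of $\mathcal U_+$ and $\mathcal V$. The map $f$ permutes these orbits. Each point of $\mathcal U_+\cap\mathcal V$ determines an orbit, in a locally constant way. So the compact set $P_{i-1}\cap O'$ determines a finite set $E$ of orbits. Choose $n$ so large that every element of $E\cap f^n(E)$ is periodic under $f$.

Suppose that $f$ is not loxodromic. By Proposition~\ref{prop:horseshoe} and Lemma~\ref{lem:avoid}, some vertex $\beta$ is disjoint from $R_i\cup f^n(R_i)$. The closed sets $A=O'$ and $B=f^n(P_{i-1})$ are disjoint, and
\[
\beta\setminus A\subset P_{i-1}\subset\mathcal U_+,\qquad \beta\setminus B\subset f^n(O')\subset\mathcal V.
\]
There are finitely many subarcs of $\beta$ that join $A$ to $B$ and have interior disjoint from both. Each lies in $\mathcal U_+\cap\mathcal V$ and joins $P_{i-1}\cap O'$ to $f^n(P_{i-1}\cap O')$. It therefore determines a periodic orbit of pairs. These subarcs cut $\beta$ into pieces that lie alternately in $\mathcal U_+$ and in $\mathcal V$.

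Lifting $\beta$ gives a finite alternating sequence of components $u$ and $v$, in which any two consecutive terms are preserved by a common nontrivial element of $G$. The first and last terms cover components of the escaping sets at different ends, so they are distinct. By \eqref{eq:acyl}, no $v$ in the sequence covers a component of $\mathcal U_-$. Hence there are consecutive terms $u,v,u'$ with $u\ne u'$, where $v$ covers a simply connected component of $\mathcal V$. The stabilizer of $v$ in $G$ meets $\pi_1(S)$ trivially, so it is infinite cyclic. Some nontrivial element of it therefore preserves both $u$ and $u'$. This contradicts \eqref{eq:acyl}.
\end{proof}

\end{document}
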